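\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\dT}{\mathbb{T}}
\newcommand{\dG}{\mathbb{G}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dX}{\mathbb{X}}
\newcommand{\dW}{\mathbb{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\veps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
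\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\as}{\qquad\text{a.s.}}
\newcommand{\law}{\overset{\mathcal L}{\longrightarrow}}

\title{Asymptotic analysis for bifurcating autoregressive processes\\ on the whole parameter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We investigate the least squares estimator of an asymmetric $p$th-order bifurcating autoregressive process with no restriction on the parameter, so that unit roots and explosive behavior are allowed. For every parameter, we prove strong consistency, a law of the iterated logarithm giving the exact rate of convergence, and the quadratic strong law. We also show that the self-normalized central limit theorem holds for all admissible noises if and only if the parameter lies outside an explicit set of codimension $p$. Consistency and the central limit theorem require a second moment condition only. The other results require a moment of order larger than two, which is unnecessary when the process is mean-square stable. The proofs rest on the fact that the design matrix is always almost determined by the first generations.
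\end{abstract}

\section{Introduction}

A bifurcating autoregressive (BAR) process describes a quantity transmitted along a binary tree, such as the growth rate of a cell in a dividing population. The model goes back to Cowan and Staudte \cite{CS}. In its asymmetric first-order version, due to Guyon \cite{Guy}, the daughters $2k$ and $2k+1$ of individual $k$ satisfy
\[
X_{2k}=a_0+a_1X_k+\veps_{2k},\qquad X_{2k+1}=b_0+b_1X_k+\veps_{2k+1},
\]
and the noise terms of two sisters may be correlated.

Least squares (LS) estimation in such models has received much attention. Zhou and Basawa \cite{ZBa} obtained asymptotic normality for stationary symmetric processes, and Guyon \cite{Guy} treated the asymmetric case by means of bifurcating Markov chains. The closest work to ours is that of Bercu, de Saporta and G\'egout-Petit \cite{BSG}, who deal with asymmetric processes of order $p$ by martingale methods. Under a contraction assumption and with four moments, they prove that the squared error based on $N$ individuals is almost surely $\cO(\log N/N)$, together with a quadratic strong law (QSL). With eight moments, they prove a central limit theorem (CLT). Their approach was extended to missing data \cite{SGM1} and to random coefficients \cite{BB,SGM2}. Bitseki Penda and Djellout \cite{BD} added deviation inequalities and moderate deviations under exponential moment conditions. Bitseki Penda, Djellout and Guillin \cite{BDG} gave a law of the iterated logarithm (LIL) for functionals of geometrically ergodic bifurcating Markov chains. All these papers assume some form of stability. The only result known to us which covers critical and explosive parameters is due to Zhou and Basawa \cite{ZBb}. It concerns the maximum likelihood estimator of a symmetric first-order process with exponential errors.

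For ordinary autoregressive time series, Lai and Wei \cite{LW} showed that the LS estimator is strongly consistent wherever the characteristic roots lie. However, self-normalized asymptotic normality breaks down at unit roots \cite{CW}, and in the explosive case the limit depends on the law of the noise \cite{And}.

Our aim is to remove the stability assumption for BAR processes of any order and to find the exact rate of convergence. The picture is simpler than for time series. Strong consistency, the LIL and the QSL hold for every parameter. The self-normalized CLT holds outside a small set, which we determine exactly. For $p=1$, this set consists of the parameters for which one of $a_1,b_1$ is zero and the other exceeds $\sqrt2$ in modulus. Even in the setting of \cite{BSG}, we replace the rate $\log N/N$ by the optimal one, $\log\log N/N$, with its exact constant, and we need two moments instead of four or eight.

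Sections \ref{s:model} and \ref{s:LS} introduce the process, the estimator and the hypotheses, and Section \ref{s:mart} describes the method. The results are stated in Section \ref{s:main} and proved in Sections \ref{s:noise} to \ref{s:CLT}. Four technical lemmas and a counterexample are deferred to the appendices.

\section{Bifurcating autoregressive processes}\label{s:model}

Fix $p\ge1$ and set $d=p+1$. We write $\dG_n=\{2^n,\dots,2^{n+1}-1\}$ for generation $n$, $\dT_n=\dG_0\cup\dots\cup\dG_n$, and $[x]$ for the integer part of $x$. The initial values $X_k$, $k\in\dT_{p-1}$, are arbitrary real random variables. For $k\ge2^{p-1}$,
\begin{equation}\label{model}
X_{2k}=a_0+\sum_{i=1}^pa_iX_{[k/2^{i-1}]}+\veps_{2k},\qquad
X_{2k+1}=b_0+\sum_{i=1}^pb_iX_{[k/2^{i-1}]}+\veps_{2k+1}.
\end{equation}
The parameter is $\theta=(a_0,\dots,a_p,b_0,\dots,b_p)^t\in\dR^{2d}$. Let $A$ and $B$ be the $p\times p$ companion matrices with first rows $(a_1,\dots,a_p)$ and $(b_1,\dots,b_p)$ and ones on the subdiagonal. Their characteristic polynomials are
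\[
P_a(z)=z^p-a_1z^{p-1}-\dots-a_p,\qquad P_b(z)=z^p-b_1z^{p-1}-\dots-b_p.
\]
We shall often use that $e_1=(1,0,\dots,0)^t$ is a cyclic vector of every companion matrix. Put
\[
\dX_k=(X_k,X_{[k/2]},\dots,X_{[k/2^{p-1}]})^t,\qquad
Y_k=\begin{pmatrix}1\\ \dX_k\end{pmatrix},\qquad
V_k=\begin{pmatrix}\veps_{2k}\\ \veps_{2k+1}\end{pmatrix}.
\]
Then $Y_{2k+i}=A_iY_k+\veps_{2k+i}\,e$ for $i=0,1$, where
\[
A_0=\begin{pmatrix}1&0\\a_0e_1&A\end{pmatrix},\qquad
A_1=\begin{pmatrix}1&0\\b_0e_1&B\end{pmatrix},\qquad
e=\begin{pmatrix}0\\e_1\end{pmatrix}.
\]

Two sets of parameters play a role. We say that $\theta$ is \emph{mean-square stable} if the operator
\[
\cP(H)=\tfrac12(AHA^t+BHB^t)
\]
on symmetric matrices has spectral radius less than one. Equivalently, the average of $\|\Pi\|^2$ over the $2^n$ products $\Pi$ of $n$ factors $A$ or $B$ decays geometrically. This condition is familiar for random coefficient autoregressions \cite{NQ}, and for $p=1$ it reads $a_1^2+b_1^2<2$. It follows from the assumption $\max(\|A\|,\|B\|)<1$ of \cite{BSG}, whatever operator norm is used there.

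The \emph{exceptional set} $\cE$ consists of those $\theta$ for which
\begin{equation}\label{exc}
\{P_a(z),P_b(z)\}=\{(z-\lambda)U(z),\ zU(z)\}
\end{equation}
for some polynomial $U$ and some real $\lambda$ with $\lambda^2>2$. It has codimension $p$. It contains no symmetric parameter, no parameter with $a_pb_p\ne0$, and no mean-square stable parameter.

\section{Least-squares estimation}\label{s:LS}

For $n\ge p-1$, let
\[
Q_n=\sum_{k\in\dG_n}Y_kY_k^t,\qquad S_n=\sum_{j=p-1}^nQ_j.
\]
The LS estimator based on $\dT_n$ is
\[
\wh\theta_n=(\rI_2\otimes S_{n-1}^{-1})\sum_{2^{p-1}\le k<2^n}\begin{pmatrix}X_{2k}\\X_{2k+1}\end{pmatrix}\otimes Y_k.
\]
We shall see that, almost surely, $S_n$ is invertible for large $n$. Until then, quantities involving its inverse may be given any value.

Let $\cF_n=\sigma(X_l,\ l\in\dT_n)$ and $\cG_k=\sigma(X_l,\ l\le2k+1)$, so that $\cF_n\subset\cG_{k-1}$ for $k\in\dG_n$. Our hypotheses on the noise are the following.
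\begin{description}
\item[(H.1)] For all $k\ge2^{p-1}$, almost surely,
\[
\dE[V_k|\cG_{k-1}]=0,\qquad \dE[V_kV_k^t|\cG_{k-1}]=\Gamma=\begin{pmatrix}\sigma^2&\rho\\\rho&\sigma^2\end{pmatrix},\qquad|\rho|<\sigma^2.
\]
\item[(H.2)] There are a random variable $\zeta\ge0$ with $\dE[\zeta^2]<\infty$ and a finite random variable $K\ge1$ such that $\dP(\|V_k\|>x\,|\,\cG_{k-1})\le K\,\dP(\zeta>x)$ a.s. for all $k$ and all $x\ge0$.
\item[(H.3)] For some $s>2$, $\ \sup_k\dE[\|V_k\|^s|\cG_{k-1}]<\infty$ a.s.
\end{description}

\begin{Remark}
Hypothesis (H.3) implies (H.2). Hypotheses (H.1) and (H.2) hold for any centered iid sequence $(V_k)$ with covariance $\Gamma$, independent of the initial values. Hypothesis (H.1) is the martingale structure used in \cite[Section 10]{BSG}. It holds as soon as the pairs $V_k$, $k\in\dG_n$, are conditionally independent given $\cF_n$, with mean zero and covariance $\Gamma$. The moment bounds of \cite{BSG} then amount to (H.3) with $s=4$ or $s=8$.
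\end{Remark}

As in \cite{BSG}, the residual $\wh V_k$ of $k\in\dG_j$ is computed from \eqref{model} with $\wh\theta_j$ in place of $\theta$. We set
\[
\wh\Gamma_n=\frac1{|\dT_{n-1}|}\sum_{2^{p-1}\le k<2^n}\wh V_k\wh V_k^t,\qquad
\overline\Gamma_n=\frac1{|\dT_{n-1}|}\sum_{2^{p-1}\le k<2^n}V_kV_k^t.
\]
The estimators of $\sigma^2$ and $\rho$ in \cite{BSG} are half the trace and the off-diagonal entry of $\wh\Gamma_n$.

\section{Martingale approach}\label{s:mart}

Following \cite{BSG}, we write $\wh\theta_n-\theta=(\rI_2\otimes S_{n-1}^{-1})M_n$, where
\[
M_n=\sum_{2^{p-1}\le k<2^n}V_k\otimes Y_k
\]
is a martingale with increasing process $\Gamma\otimes S_{n-1}$. The self-normalized error is
\[
Z_n=(\Gamma^{-1}\otimes S_{n-1})^{1/2}(\wh\theta_n-\theta)=(\Gamma\otimes S_{n-1})^{-1/2}M_n.
\]
The analysis in \cite{BSG} starts from the convergence of $S_n/|\dT_n|$, which fails without stability. Instead of looking for another limit, we compare $S_n$ with its prediction from an earlier generation. Consider the linear operator
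\[
\cT(H)=A_0HA_0^t+A_1HA_1^t+2\sigma^2H_{00}\,ee^t,
\]
where $H_{00}$ is the upper left entry of $H$. It preserves the usual order of symmetric matrices, and (H.1) gives $\dE[Q_{n+1}|\cF_n]=\cT(Q_n)$. For $n\ge m\ge p-1$, the conditional expectations of $Q_n$ and $S_n$ given $\cF_m$ are therefore
\[
Q_{n|m}=\cT^{n-m}(Q_m),\qquad S_{n|m}=S_m+\sum_{j=m+1}^nQ_{j|m}.
\]
We shall prove that $S_{n|m}$ approximates $S_n$ in every direction, uniformly in $n$. This allows us to normalize $M_n$ by a matrix which is known in advance.

\section{Main results}\label{s:main}

We begin with the design matrix.

\begin{Proposition}\label{P}
Assume (H.1) and (H.2), and let $\theta$ be arbitrary.
\begin{enumerate}
\item[(i)] There are finite random variables $\alpha_m\ge0$, tending to zero a.s., such that
\begin{equation}\label{key}
(1-\alpha_m)S_{n|m}\le S_n\le(1+\alpha_m)S_{n|m}\qquad\text{for all }n\ge m.
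\end{equation}
\item[(ii)] We have $\lmin(S_n)\le|\dT_n|$ and $\liminf n\lmin(S_n)/|\dT_n|>0$ a.s. The factor $n$ may be removed if $P_a(1)+P_b(1)\ne0$ or $a_0+b_0=0$.
\item[(iii)] If $\theta$ is mean-square stable, $S_n/|\dT_n|$ converges a.s. to a deterministic positive definite matrix $L$. Otherwise, $S_n/|\dT_n|$ is a.s. unbounded.
\end{enumerate}
\end{Proposition}

The first theorem describes the almost sure behavior of the estimator.

\begin{Theorem}\label{T1}
Assume (H.1) and (H.2). For every $\theta\in\dR^{2d}$, $\wh\theta_n$ converges a.s. to $\theta$. Suppose moreover that (H.3) holds or that $\theta$ is mean-square stable. Then we have the law of the iterated logarithm
\begin{equation}\label{LIL}
\limsup_{n\to\infty}\frac{\lmin(S_{n-1})}{2\log n}\,\|\wh\theta_n-\theta\|^2=\sigma^2+|\rho|\as
\end{equation}
and the quadratic strong law
\begin{equation}\label{QSL}
\lim_{n\to\infty}\frac1n\sum_{k=p}^n(\wh\theta_k-\theta)^t(\rI_2\otimes S_{k-1})(\wh\theta_k-\theta)=2(p+1)\sigma^2\as
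\end{equation}
If, in addition, $\theta\notin\cE$, then
\begin{equation}\label{SLIL}
\limsup_{n\to\infty}\frac{\|Z_n\|^2}{2\log n}=1\as
\end{equation}
\end{Theorem}

The second theorem gives the exact range of validity of the CLT.

\begin{Theorem}\label{T2}
Assume (H.1) and (H.2). If $\theta\notin\cE$, then
\begin{equation}\label{CLT}
(\Gamma^{-1}\otimes S_{n-1})^{1/2}(\wh\theta_n-\theta)\law\cN(0,\rI_{2d}).
\end{equation}
If $\theta\in\cE$, \eqref{CLT} remains true for iid Gaussian noise independent of the initial values. However, there is a bounded iid noise such that, for every $\theta\in\cE$ and zero initial values, $\|Z_n\|^2$ does not converge in law to $\chi^2(2d)$, so that \eqref{CLT} fails.
\end{Theorem}

Since $\log n\sim\log\log|\dT_{n-1}|$, these theorems and Proposition \ref{P}(iii) immediately give the following sharp form of the results of \cite{BSG} on $\wh\theta_n$.

\begin{Corollary}
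Assume (H.1) and (H.2) only, and let $\theta$ be mean-square stable. Then, almost surely,
\[
\limsup_{n\to\infty}\frac{|\dT_{n-1}|\,\|\wh\theta_n-\theta\|^2}{2\log\log|\dT_{n-1}|}=\frac{\sigma^2+|\rho|}{\lmin(L)},
\]
and \eqref{QSL} holds with $|\dT_{k-1}|L$ in place of $S_{k-1}$. Moreover, $\sqrt{|\dT_{n-1}|}(\wh\theta_n-\theta)\law\cN(0,\Gamma\otimes L^{-1})$.
\end{Corollary}

Finally, the noise covariance can always be estimated, so that \eqref{CLT} yields confidence regions which require no knowledge of the regime.

\begin{Corollary}\label{Cvar}
Assume (H.1) and (H.2). For every $\theta$, $\wh\Gamma_n-\overline\Gamma_n=o(n^32^{-n})$ and $\wh\Gamma_n\to\Gamma$ a.s.
\end{Corollary}

\begin{Remark}
Under (H.3), the exact order of $\|\wh\theta_n-\theta\|^2$ is $2^{-n}\log n$ whenever $P_a(1)+P_b(1)\ne0$. The extra factor $n$ in Proposition \ref{P}(ii) does occur. Take $p=1$, $a_1=b_1=1$, $a_0+b_0\ne0$ and $X_1=0$. Then $2^{-n}\dE[Q_n]$ has determinant of order $n$ and trace of order $n^2$. By \eqref{comp} below, $\lmin(S_n)$ is of order $2^n/n$. The exact rate is thus $2^{-n}n\log n$, and the bound $\cO(n2^{-n})$ of \cite{BSG} does not extend to this parameter.
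\end{Remark}

\begin{Remark}
For parameters which are not mean-square stable, (H.3) cannot be replaced by (H.2) in \eqref{SLIL}; see Appendix \ref{a:ex}. We do not know whether it can in \eqref{LIL} and \eqref{QSL}.
\end{Remark}

\section{Law of large numbers for the noise sequence}\label{s:noise}

We first make a reduction. Fix $\Lambda>0$. Replace the initial values by zero if one of them exceeds $\Lambda$ in modulus. Replace $V_k$ by $\Gamma^{1/2}$ times a pair of new independent random signs whenever the bound in (H.2) fails at index $k$ with $K=\Lambda$. Under (H.3), do so as well whenever $\dE[\|V_k\|^s|\cG_{k-1}]>\Lambda$. These events belong to $\cG_{k-1}$. After adding a constant to $\zeta$, the new noise thus satisfies the same hypotheses with deterministic bounds. The new process coincides with the old one with a probability which tends to one as $\Lambda\to\infty$. Hence \emph{we assume from now on that the initial values are bounded and that the bounds in (H.2) and (H.3) are deterministic}. In particular,
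\begin{equation}\label{UI}
\dE[\|V_k\|^2\ind_{\|V_k\|>x}|\cG_{k-1}]\le\psi(x):=K\,\dE[\zeta^2\ind_{\zeta>x}],
\end{equation}
and $\psi(x)\to0$ as $x\to\infty$.

The letters $c,C$ denote positive constants which may change from line to line. In almost sure bounds they may be random. We use the standard martingale tools of \cite[Chapter 2]{HH}, in particular Rosenthal's inequality, L\'evy's conditional Borel--Cantelli lemma, and two consequences of Burkholder's inequality. For martingale differences $(\Delta_j)$,
\begin{equation}\label{burk}
\Big\|\sum_j\Delta_j\Big\|_s^2\le C\sum_j\|\Delta_j\|_s^2\quad(s\ge2),\qquad
\dE\sup_n\Big|\sum_{j\le n}\Delta_j\Big|^r\le C\sum_j\dE|\Delta_j|^r\quad(1<r\le2).
\end{equation}

\begin{Lemma}\label{LLN}
Under (H.1) and (H.2), $\overline\Gamma_n\to\Gamma$ and $2^{-n}\sum_{k\in\dG_n}V_kV_k^t\to\Gamma$ a.s.
\end{Lemma}

\begin{proof}
Let $H_k=V_kV_k^t\ind_{\|V_k\|^2\le k}$. By (H.2), the series $\sum\dP(\|V_k\|^2>k)$ and $\sum k^{-2}\dE\|H_k\|^2$ converge. Hence $H_k=V_kV_k^t$ for large $k$, and the Ces\`aro means of $H_k-\dE[H_k|\cG_{k-1}]$ tend to zero a.s. By \eqref{UI}, $\dE[H_k|\cG_{k-1}]\to\Gamma$. This proves the first limit, and the second follows by taking differences.
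\end{proof}

\section{Proof of Proposition \ref{P}}\label{s:design}

Let $D_n=\dE[Q_n]$ and $n_0=2p-1$. We study $D_n$ along a random line of descent, a device borrowed from \cite{Guy}. Let $\kappa_0=1$ and let $\kappa_{j+1}$ be a uniformly chosen daughter of $\kappa_j$, independently of everything else. For $w=(u_0,u)\in\dR\times\dR^p$, put
\[
\omega_n(w)=\|w^tY_{\kappa_n}\|_2=(2^{-n}w^tD_nw)^{1/2}.
\]
Set $\overline a_i=(a_i+b_i)/2$, $\overline A=(A+B)/2$, $\delta=((a_i-b_i)/2)_{0\le i\le p}$ and $f_u(i)=u^t\overline A^{\,i}e_1$. With the convention $X_0=0$, define $\xi_k=X_k-\sum_{i=1}^p\overline a_iX_{[k/2^i]}$ for all $k\ge1$. Then
\begin{equation}\label{rep}
u^t\dX_{\kappa_n}=\sum_{j=0}^nf_u(n-j)\,\xi_{\kappa_j}.
\end{equation}
For $j\ge p$, we have $\xi_{\kappa_j}=\overline a_0+\eta_j$, where
\[
\eta_j=(-1)^{\kappa_j}\delta^tY_{\kappa_{j-1}}+\veps_{\kappa_j}.
\]
The $\eta_j$ are martingale differences for the filtration $\sigma(\cF_j,\kappa_j)$, with variances
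\[
v_j=\sigma^2+\dE[(\delta^tY_{\kappa_{j-1}})^2].
\]
We put $v_j=1$ for $j<p$. With $\mu_n(w)=u_0+\overline a_0\sum_{i=0}^{n-p}f_u(i)$, we obtain
\begin{equation}\label{dec}
w^tY_{\kappa_n}=\mu_n(w)+\sum_{j<p}f_u(n-j)\xi_{\kappa_j}+\sum_{j=p}^nf_u(n-j)\eta_j.
\end{equation}

\begin{Lemma}\label{growth}
For all $n\ge n_0$, $i\ge0$ and $w=(u_0,u)$,
\begin{gather}
\mu_n(w)^2+\sum_{j=0}^nf_u(n-j)^2v_j\le C\omega_n(w)^2,\label{low}\\
D_n\ge c\,\frac{2^n}{n}\,\rI_d,\qquad D_n\le C(2/3)^iD_{n+i},\qquad D_{n+1}\le CD_n.\label{geo}
\end{gather}
If $P_a(1)+P_b(1)\ne0$ or $\overline a_0=0$, then $D_n\ge c2^n\rI_d$.
\end{Lemma}

\begin{proof}
The last sum in \eqref{dec} is orthogonal to the other terms, so $\sum_{j=p}^nf_u(n-j)^2v_j\le\omega_n(w)^2$. By the Cayley--Hamilton theorem, the values $f_u(n-j)$ with $j<p$ are fixed linear combinations of those with $p\le j\le2p-1$. They are therefore bounded by $C\omega_n(w)$. So is the middle term of \eqref{dec}, and then so is $\mu_n(w)$. This gives \eqref{low}.

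As $e_1$ is cyclic, the numbers $f_u(0),\dots,f_u(p-1)$ determine $u$, whence $\|u\|\le C\omega_n(w)$. By \eqref{low} and the Cauchy--Schwarz inequality, $|u_0|\le C\sqrt n\,\omega_n(w)$. This is the first bound in \eqref{geo}. The factor $\sqrt n$ is not needed if $\overline a_0=0$. If $P_a(1)+P_b(1)\ne0$, then $\rI_p-\overline A$ is invertible, and its inverse is a polynomial in $\overline A$ of degree less than $p$. In this case
\[
\sum_{i=0}^{n-p}f_u(i)=u^t(\rI_p-\overline A)^{-1}(\rI_p-\overline A^{\,n-p+1})e_1
\]
is a fixed combination of the $f_u(j)$ and $f_u(n-j)$, $j<p$, and the factor $\sqrt n$ is again not needed.

The last two inequalities of \eqref{geo} follow from the first one when $n=n_0$. Applying the order-preserving operator $\cT^{n-n_0}$ gives them for all $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}(i)]
For $i=0,1$, let $\veps^{(i)}=(\veps_{2k+i})_{k\in\dG_n}$. The space $\{(w^tY_k)_{k\in\dG_n}:w\in\dR^d\}$ is $\cF_n$-measurable and has dimension at most $d$. By (H.1), the orthogonal projection of $\veps^{(i)}$ on this space has expected squared norm at most $d\sigma^2$. Its norm is thus $\cO(n)$ a.s., whereas $\|\veps^{(i)}\|^2\sim2^n\sigma^2$ by Lemma \ref{LLN}. Let $\gamma_n\in[0,1]$ be the larger of the two ratios between the norm of the projection and $\|\veps^{(i)}\|$, with $0/0=0$. Then $\sum\gamma_n<\infty$ a.s.

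For $w\in\dR^d$, the vectors $x_i=(w^tA_iY_k)_{k\in\dG_n}$ belong to the above space, and
\[
w^tQ_{n+1}w=\sum_{i=0,1}\|x_i+(w^te)\veps^{(i)}\|^2.
\]
Each cross term is at most $\gamma_n(\|x_i\|^2+(w^te)^2\|\veps^{(i)}\|^2)$ in modulus. Hence $Q_{n+1}$ lies between $1-\gamma_n$ and $1+\gamma_n$ times the matrix
\[
A_0Q_nA_0^t+A_1Q_nA_1^t+\Big(\sum_{k\in\dG_{n+1}}\veps_k^2\Big)ee^t.
\]
Let $\beta_m=\sup_{n>m}|(2^n\sigma^2)^{-1}\sum_{k\in\dG_n}\veps_k^2-1|$, which tends to zero by Lemma \ref{LLN}. Since
\[
Q_{n+1|m}=A_0Q_{n|m}A_0^t+A_1Q_{n|m}A_1^t+2^{n+1}\sigma^2ee^t,
\]
induction on $n$ yields
\[
(1-\beta_m)_+\prod_{j=m}^{n-1}(1-\gamma_j)\,Q_{n|m}\le Q_n\le(1+\beta_m)\prod_{j=m}^{n-1}(1+\gamma_j)\,Q_{n|m}.
\]
Both factors tend to one as $m\to\infty$, uniformly in $n$. Summing over the generations gives \eqref{key}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}(ii)]
Let $m\ge n_0$. The matrix $Q_{m+p|m}$ dominates $\sigma^2\sum_{i<p}A_0^iee^t(A_0^i)^t$, and the vectors $A_0^ie$, $i<p$, span $\{0\}\times\dR^p$. Its upper left entry is positive, so it is positive definite. Thus $Q_{m+p|m}\ge cD_{m+p}$ and $Q_m\le S_m\le CD_m$. Applying powers of $\cT$ and using \eqref{geo}, we get
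\begin{equation}\label{compm}
cD_n\le S_{n|m}\le CD_n\qquad(n\ge m+p),
\end{equation}
where $c$ and $C$ are $\cF_m$-measurable. Choosing $m$ with $\alpha_m<1$, we conclude that, almost surely,
\begin{equation}\label{comp}
cD_n\le S_n\le CD_n\qquad\text{for all large }n.
\end{equation}
The lower bounds now follow from Lemma \ref{growth}. The upper bound holds because the upper left entry of $S_n$ is at most $|\dT_n|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}(iii)]
Let $\theta$ be mean-square stable. As $\overline A^{\,n}$ is the average of the products of length $n$, it tends to zero. Write $2^{-n}Q_{n|m}=\left(\begin{smallmatrix}1&x_n^t\\x_n&H_n\end{smallmatrix}\right)$. Then $x_{n+1}=\overline Ax_n+\overline a_0e_1$, and $H_{n+1}-\cP(H_n)$ is a fixed affine function of $x_n$. Hence $2^{-n}Q_{n|m}$ and $S_{n|m}/|\dT_n|$ converge to a deterministic matrix $L$ which does not depend on $m$. By \eqref{key}, so does $S_n/|\dT_n|$. The limit is positive definite by (ii), since $P_a(1)+P_b(1)=2\det(\rI_p-\overline A)\ne0$.

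Conversely, if $S_n/|\dT_n|$ is bounded with positive probability, then $2^{-n}D_n$ is bounded by \eqref{comp}. Its lower right block dominates $\sigma^2\sum_{i\le n-p}\cP^i(e_1e_1^t)$. As $\sum_{i<p}\cP^i(e_1e_1^t)$ is positive definite, $\sum_i\cP^i(\rI_p)$ converges. Thus $\cP^i\to0$, and $\theta$ is mean-square stable.
\end{proof}

To pass from \eqref{key} to square roots, we need a known perturbation bound, see \cite{Mat}. We include a proof.

\begin{Lemma}\label{sqrt}
Let $S,T$ be positive definite matrices of order at most $d$ such that $(1-\alpha)T\le S\le(1+\alpha)T$, with $\alpha\le1/2$. Then $\|S^{-1/2}T^{1/2}-\rI\|\le2d\alpha$.
\end{Lemma}

\begin{proof}
Let $x,y$ be unit eigenvectors of $S^{1/2},T^{1/2}$, with eigenvalues $\mu,\nu$. Then
\[
x^t(S^{-1/2}T^{1/2}-\rI)y=\frac{\nu}{\mu+\nu}\,x^tS^{-1/2}(T-S)T^{-1/2}y.
\]
This is at most $\alpha\|S^{-1/2}T^{1/2}\|\le2\alpha$ in modulus. Let $x$ and $y$ run through orthonormal eigenbases.
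\end{proof}

\section{Proof of Theorem \ref{T1} and Corollary \ref{Cvar}}\label{s:as}

For $x\in\dR^{2d}$ and $n\ge n_0$, let $|x|_n=\|(\rI_2\otimes D_n^{-1/2})x\|$. By \eqref{geo}, $\dE|M_n|_n^2=2\sigma^2\tr(D_n^{-1}\dE[S_{n-1}])$ is bounded. Hence $\sum n^{-2}|M_n|_n^2<\infty$ and
\begin{equation}\label{crude}
|M_n|_n=o(n)\as
\end{equation}
By \eqref{geo} and \eqref{comp}, $\|\wh\theta_n-\theta\|^2=o(n^32^{-n})$ a.s. This proves strong consistency.

\begin{proof}[Proof of Corollary \ref{Cvar}]
Let $\Theta_j$ be $\wh\theta_j-\theta$ arranged as a $d\times2$ matrix. For $k\in\dG_j$, we have $\wh V_k=V_k-\Theta_j^tY_k$. For large $j$, \eqref{geo} and \eqref{comp} give $\|D_j^{1/2}\Theta_j\|\le C|M_j|_j$ and $Q_j\le CD_j$. Consequently,
\[
\Big\|\sum_{k\in\dG_j}(\wh V_k\wh V_k^t-V_kV_k^t)\Big\|\le C|M_j|_j^2+C|M_j|_j\,|M_{j+1}-M_j|_j=o(j^2).
\]
It remains to sum over $j$ and to use Lemma \ref{LLN}.
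\end{proof}

The rest of Theorem \ref{T1} relies on four lemmas, proved in Appendices \ref{a:lev} to \ref{a:exc}. The first one says that, outside $\cE$, no individual carries a significant part of the design.

\begin{Lemma}\label{Llev}
Let $\theta\notin\cE$ and $s>2$. For $n\ge p$ and $k\in\dG_n$, let $\veps'_k$ be $\cF_n$-measurable, with $\dE[\veps'_k|\cF_{n-1}]=0$ and $\sup_k\dE|\veps'_k|^s<\infty$. Define $Y'_k$ like $Y_k$, with the same parameter and initial values but with the noise $\veps'$. Then, for $n\ge n_0$,
\[
\sum_{k\in\dG_n}\dE\|D_n^{-1/2}Y'_k\|^s\le Cn^{-s/2}.
\]
\end{Lemma}

The next two lemmas allow for a truncation of the noise in $M_n$. Let $(V'_k)$ be martingale differences for $(\cG_k)$ whose conditional covariances satisfy $\Gamma_k\le\Gamma$ and $\Gamma_k\to\Gamma$ a.s. The main example is $V'_k=V_k$. Put
\[
M'_n=\sum_{2^{p-1}\le k<2^n}V'_k\otimes Y_k,\qquad\langle M'\rangle_n=\sum_{2^{p-1}\le k<2^n}\Gamma_k\otimes Y_kY_k^t.
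\]
Then \eqref{crude} holds for $M'_n$. Moreover, since $\lmin(S_n)\to\infty$,
\begin{equation}\label{brk}
(1-o(1))\,\Gamma\otimes S_{n-1}\le\langle M'\rangle_n\le\Gamma\otimes S_{n-1}\as
\end{equation}

\begin{Lemma}\label{LQSL}
Assume that $\sup_n\dE[|M'_{n+1}-M'_n|_n^s|\cF_n]<\infty$ a.s. for some $s>2$. Then the vectors $Z'_n=(\Gamma\otimes S_{n-1})^{-1/2}M'_n$ satisfy $n^{-1}\sum_{k\le n}Z'_k(Z'_k)^t\to\rI_{2d}$ a.s.
\end{Lemma}

\begin{Lemma}\label{LLIL}
Let $J$ be a deterministic matrix with $d$ columns and orthonormal rows. Put $S^J_n=JS_nJ^t$ and $M^J_n=(\rI_2\otimes J)M'_n$. Assume that, for some $s\in(2,3]$,
\begin{equation}\label{lyap}
\sum_{n\ge n_0}\sum_{k\in\dG_n}\dE\big[\|(JD_nJ^t)^{-1/2}JY_k\|^s\,\|V'_k\|^s\big]<\infty.
\end{equation}
Then, almost surely,
\[
\limsup_{n\to\infty}\frac{\|(\Gamma\otimes S^J_{n-1})^{-1/2}M^J_n\|^2}{2\log n}=1,\qquad
\limsup_{n\to\infty}\frac{\lmin(S^J_{n-1})\|(\rI_2\otimes S^J_{n-1})^{-1}M^J_n\|^2}{2\log n}=\sigma^2+|\rho|.
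\]
\end{Lemma}

The last lemma isolates the directions in which an exceptional design is concentrated.

\begin{Lemma}\label{Lexc}
Assume (H.1) and (H.3), and let $\theta\in\cE$, with $\lambda$ as in \eqref{exc}. There is a deterministic decomposition $\dR^d=\cH\oplus\cH'$, with $(1,0,\dots,0)^t\in\cH$, such that the following bounds hold for every $s>2$ close enough to $2$, uniformly in $h\in\cH$, $h'\in\cH'$ and $n\ge n_0$:
\begin{enumerate}
\item[(a)] $\sum_{k\in\dG_n}\dE|h^tY_k|^s\le C2^{-n(s/2-1)}(h^tD_nh)^{s/2}$;
\item[(b)] $(h')^tD_nh'\ge c\lambda^{2n}\|h'\|^2$;
\item[(c)] $|h^tS_nh'|\le Cn^{-1/2}(h^tD_nh)^{1/2}((h')^tD_nh')^{1/2}$ a.s.
\end{enumerate}
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{T1} under (H.3)]
We may assume $s\le3$, and we take $V'=V$. By the conditional form of \eqref{burk},
\[
\dE[|M_{n+1}-M_n|_n^s|\cF_n]\le C\big(\tr(D_n^{-1}Q_n)\big)^{s/2},
\]
which is a.s. bounded by \eqref{comp}. Thus Lemma \ref{LQSL} applies. The $k$th term of \eqref{QSL} is $Z_k^t(\Gamma\otimes\rI_d)Z_k$, and $\tr(\Gamma\otimes\rI_d)=2d\sigma^2$. This proves \eqref{QSL}, and shows in particular that $\|Z_n\|^2=o(n)$ a.s.

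If $\theta\notin\cE$, Lemma \ref{Llev} with $\veps'=\veps$ gives \eqref{lyap} for $J=\rI_d$. Lemma \ref{LLIL} then yields \eqref{LIL} and \eqref{SLIL}.

Now let $\theta\in\cE$, and let the rows of $J$ be an orthonormal basis of $\cH$. Condition \eqref{lyap} holds by (a). Write $S=S_{n-1}$, $S^J=S^J_{n-1}$ and $\|w\|_S^2=w^tSw$. Let $\Pi=J^t(S^J)^{-1}JS$ be the projection on $\cH$ which is orthogonal for this norm. Decompose any $w\in\dR^d$ as $h+h'$. By (b), (c) and \eqref{comp}, uniformly in $w$,
\[
\|h\|_S^2+\|h'\|_S^2\le(1+o(1))\|w\|_S^2,\qquad\|\Pi h'\|_S\le Cn^{-1/2}\|w\|_S,\qquad\|h'\|\le C|\lambda|^{-n}\|w\|_S.
\]
We also have $\lmin(S)\le\lmin(S^J)\le2^n=o(\lambda^{2n})$. It follows on the one hand that
\[
\|w\|\le\|h\|+\|h'\|\le(1+o(1))\lmin(S^J)^{-1/2}\|w\|_S,
\]
so that $\lmin(S)\sim\lmin(S^J)$. On the other hand,
\[
\lmin(S)^{1/2}\|w-\Pi w\|\le2^{n/2}\|h'\|+\|\Pi h'\|_S\le Cn^{-1/2}\|w\|_S.
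\]
Take for $w$ either half of the vector $\wh\theta_n-\theta$. Then $\|w\|_S\le C\|Z_n\|=o(\sqrt n)$, so the last bound tends to zero. Finally, $(\rI_2\otimes\Pi)(\wh\theta_n-\theta)$ has the same Euclidean norm as $(\rI_2\otimes S^J)^{-1}M^J_n$. Hence \eqref{LIL} follows from Lemma \ref{LLIL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} in the mean-square stable case]
We now assume (H.1) and (H.2) only. By \eqref{comp} and Proposition \ref{P}(iii), $c2^n\rI_d\le D_n\le C2^n\rI_d$. For $k\in\dG_n$, let $x_k=2^{-n/2}\|Y_k\|(1+\|V_k\|)$, and set $\Phi(x)=\min(x,x^3)$. We claim that
\begin{equation}\label{claim}
\sum_k\dE[\Phi(x_k)]<\infty.
\end{equation}
Let $\pi_i$ be the norm of the product of the last $i$ companion matrices met on the line leading to $\kappa_n$. Its law does not depend on $n$, and $\dE[\pi_i^2]\le C\gamma^{4i}$ for some $\gamma\in(0,1)$. Setting $\veps_k=0$ on $\dT_{p-1}$, we have
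\[
\|Y_{\kappa_n}\|\le C\sum_{i=0}^{n-p+1}\pi_i(1+|\veps_{\kappa_{n-i}}|).
\]
We use a union bound and apply (H.2) twice, conditionally on the line. This gives, for all $n$ and $x>0$,
\[
\dP\Big(2^{n/2}x_{\kappa_n}>\frac{Cx}{1-\gamma}\Big)\le K^2\sum_{i\ge0}\dP\big(\gamma^{-i}\pi_i(1+\zeta_1)(1+\zeta_2)>x\big),
\]
where $\zeta_1,\zeta_2$ are independent copies of $\zeta$, independent of $\pi_i$. The right-hand side is integrable against $x\,dx$. Thus the variables $2^{n/2}x_{\kappa_n}$ are stochastically dominated by a single square integrable variable. Since $\Phi$ is increasing and $\sum_n2^n\Phi(2^{-n/2}x)\le Cx^2$, \eqref{claim} follows.

Let $V'_k=V_k\ind_{x_k\le1}-\dE[V_k\ind_{x_k\le1}|\cG_{k-1}]$. By \eqref{claim}, $2^{-n/2}\max_{k\in\dG_n}\|Y_k\|\to0$ a.s. Hence \eqref{UI} gives $\Gamma_k\to\Gamma$, and clearly $\Gamma_k\le\Gamma$. The bound $\sum\dE[x_k^3\ind_{x_k\le1}]<\infty$ gives \eqref{lyap} with $J=\rI_d$ and $s=3$. The bound $\sum\dE[x_k\ind_{x_k>1}]<\infty$ and Kronecker's lemma give $M_n-M'_n=o(2^{n/2})$ a.s. Lastly, $\|V'_k\otimes Y_k\|\le2\cdot2^{n/2}$ for $k\in\dG_n$, so Rosenthal's inequality yields
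\[
\dE[|M'_{n+1}-M'_n|_n^4|\cF_n]\le C\big(1+2^{-n}\tr Q_n\big)^2,
\]
which is a.s. bounded. Lemmas \ref{LQSL} and \ref{LLIL} apply to $M'_n$, and their conclusions carry over to $M_n$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{s:CLT}

In this section, $m=[n/2]$ and $N_n=(\Gamma\otimes S_{n-1|m})^{-1/2}$. Since $N_n$ is $\cF_m$-measurable,
\[
\wt Z_n=\sum_{2^m\le k<2^n}N_n(V_k\otimes Y_k)
\]
is the row sum of a square integrable martingale difference array. By \eqref{key}, \eqref{geo} and \eqref{comp}, almost surely, $\|N_nx\|\le C|x|_n$ for large $n$. Hence \eqref{geo} and \eqref{crude} give $N_nM_m\to0$ and $N_n(\Gamma\otimes S_{m-1})N_n\to0$. By \eqref{key}, the sum of the conditional covariances of the array tends to $\rI_{2d}$ a.s. By Lemma \ref{sqrt},
\begin{equation}\label{ZZ}
Z_n=(\rI_{2d}+o(1))(\wt Z_n+o(1))\as
\end{equation}

\begin{proof}[Proof of \eqref{CLT}]
By the CLT for martingale arrays with a constant limiting covariance \cite[Corollary 3.1 and the following remarks]{HH}, it only remains to check the conditional Lindeberg condition. Let $\theta\notin\cE$ and $x>0$. For $k\in\dG_j$, put
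\[
\veps'_k=\veps_k\ind_{|\veps_k|\le x}-\dE[\veps_k\ind_{|\veps_k|\le x}|\cF_{j-1}].
\]
The vector $Y_k-Y'_k$ is a linear combination of the orthogonal variables $\veps_l-\veps'_l$, where $l$ runs over the line leading to $k$. Its coefficients are those of the $\veps_l$ in $Y_k$, and these variables have variance at most $\psi(x)$. Therefore
\[
\sum_{k\in\dG_j}\dE[(Y_k-Y'_k)(Y_k-Y'_k)^t]\le\sigma^{-2}\psi(x)D_j.
\]
Together with Lemma \ref{Llev}, this gives
\[
\limsup_{j\to\infty}\dE\max_{k\in\dG_j}\|D_j^{-1/2}Y_k\|^2\le2d\sigma^{-2}\psi(x).
\]
Letting $x\to\infty$, we see that the left-hand side vanishes. By \eqref{geo}, $\ell_n=\max_{2^m\le k<2^n}\|D_n^{-1/2}Y_k\|$ tends to zero in $L^2$. By \eqref{UI}, the Lindeberg sum at level $\tau$ is at most $C\tr(D_n^{-1}S_{n-1})\,\psi(\tau/(C\ell_n))$, which tends to zero in probability.

For iid Gaussian noise and arbitrary $\theta$, we represent each $V_k$ in the $n$th row as a sum of $n$ independent $\cN(0,\Gamma/n)$ vectors. This leaves the row sum and its total conditional covariance unchanged. It divides $\ell_n$, which is a.s. bounded, by $\sqrt n$. The Lindeberg condition follows in the same way.
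\end{proof}

\begin{proof}[Failure of \eqref{CLT} on $\cE$]
Take $V_k=\Gamma^{1/2}(r_{2k},r_{2k+1})^t$, where the $r_l$ are independent uniform signs. Then $\wt Z_n=\sum_lr_ly_{n,l}$, where the vectors $y_{n,l}$ are predictable and $\sum_ly_{n,l}y_{n,l}^t\to\rI_{2d}$ a.s. Moreover, $\|y_{n,2k}\|^2=Y_k^tS_{n-1|m}^{-1}Y_k$.

By symmetry, assume that $P_a=(z-\lambda)U$, and let $y_n=y_{n,2^n}$. The process $W_k=w^tY_k$ defined in \eqref{W} below satisfies
\[
W_{2k}=a_0+\lambda W_k+\veps_{2k},\qquad W_{2k+1}=b_0+\veps_{2k+1}.
\]
Thus $\lambda^{-n}W_{2^n}$ converges a.s. to a limit with positive variance. Since $\lambda^2>2$, \eqref{up} gives $w^tD_nw\le C\lambda^{2n}$. Now
\[
\|y_n\|^2\ge\frac{W_{2^{n-1}}^2}{w^tS_{n-1|m}w}.
\]
By \eqref{key} and \eqref{comp}, we obtain $\liminf\|y_n\|>0$ with positive probability.

Suppose that $\|Z_n\|^2\law\chi^2(2d)$. By \eqref{ZZ}, along a subsequence, $(\wt Z_n,y_n)\law(Z,y)$, where $\|Z\|^2$ has the $\chi^2(2d)$ law and $\dP(y\ne0)>0$. For every unit vector $z$, successive conditioning gives
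\[
\dE\Big[\exp(z^t\wt Z_n)\Big/\prod_l\cosh(z^ty_{n,l})\Big]=1.
\]
The function $\varphi(x)=x^2/2-\log\cosh x$ is positive for $x\ne0$. Hence Fatou's lemma yields
\[
\dE\big[\exp\big(z^tZ-\tfrac12+\varphi(z^ty)\big)\big]\le1.
\]
Average this inequality over $z$ on the unit sphere. The average of $\exp(z^tZ-1/2)$ depends only on $\|Z\|$, so its expectation is the same as for a standard Gaussian vector, namely one. Thus, almost surely, $\varphi(z^ty)=0$ for almost all $z$. This means that $y=0$ a.s., a contradiction.
\end{proof}

\appendix

\section{On the weight of a single individual}\label{a:lev}

We prove Lemma \ref{Llev}. The first two steps apply to every $\theta$.

\medskip\noindent\emph{Step 1: removing the common factor.}
Let $U(z)=\sum_{i=0}^{p-q}U_iz^{p-q-i}$ be the monic greatest common divisor of $P_a$ and $P_b$. Suppose that $q\ge1$, and put
\begin{equation}\label{W}
W_k=\sum_{i=0}^{p-q}U_iX_{[k/2^i]},\qquad\dW_k=(W_k,\dots,W_{[k/2^{q-1}]})^t.
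\end{equation}
Then $(W_k)$ is a BAR process of order $q$ with the same intercepts and noise, and with the coprime polynomials $P_a/U$ and $P_b/U$. Let $A_*,B_*$ be its companion matrices and $\cP_*$ the corresponding operator. Since $W_{2k}-W_{2k+1}=X_{2k}-X_{2k+1}$, we have $\delta^tY_k=\delta_0+\delta_*^t\dW_k$, where $\delta_*^t\ne0$ is the first row of $(A_*-B_*)/2$.

The matrices $A_*,B_*$ have no common invariant subspace other than $\{0\}$ and $\dR^q$. This fact is classical for hypergeometric groups \cite{BH}, and the proof is short. If they agree on a nonzero invariant subspace, their characteristic polynomials have a common factor. If they do not agree on it, the subspace contains the range $\dR e_1$ of $A_*-B_*$, and $e_1$ is cyclic.

A linear map preserving a proper closed convex cone has an eigenvector in this cone \cite[Chapter 1]{BP}. Thus $\cP_*(H)=RH$ for some $R\ge0$ and some nonzero $H\ge0$. The range of $H$ is invariant under $A_*$ and $B_*$. Hence $H$ is positive definite, and $R>0$ since $A_*\ne B_*$.

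\medskip\noindent\emph{Step 2: moment bounds.}
Conditioning on the line and keeping only the contribution of the noise, we get
\[
v_j\ge\sigma^2+\sigma^2\sum_{i<j-p}\delta_*^t\cP_*^i(e_1e_1^t)\delta_*.
\]
Since $\sum_{i<q}\cP_*^i(e_1e_1^t)\ge cH$, grouping the terms in blocks of length $q$ gives
\begin{equation}\label{vlow}
v_j\ge c\sum_{i=0}^jR^i.
\end{equation}
Let $m_r(i)^r$ be the average of $\|\Pi\|^r$ over the $2^i$ products $\Pi$ of $i$ factors $A_*$ or $B_*$. Primes refer to the process driven by $\veps'$. We expand $\dW'_{\kappa_j}$ along the line and use Minkowski's inequality. For $1\le r\le s$, this gives
\begin{equation}\label{up}
\|\dW'_{\kappa_j}\|_r+\|\eta'_j\|_r\le C\sum_{i=0}^jm_r(i).
\end{equation}
Since $\cP_*^i(H)=R^iH$, we have $m_2(i)^2\le CR^i$. Each product of length $i$ thus has norm at most $C(2R)^{i/2}$. With $\nu=2^{1/2-1/s}>1$, it follows that
\begin{equation}\label{ms}
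m_s(i)\le\big(m_2(i)^2\max\|\Pi\|^{s-2}\big)^{1/s}\le C(\nu\sqrt R)^i.
\end{equation}

\medskip\noindent\emph{Step 3: a strict improvement.}
Let $R>1$ and $\theta\notin\cE$. We show that \eqref{ms} holds with an extra factor $\gamma^i$, for some $\gamma<1$. The norm $|x|=(x^tHx)^{1/2}$ satisfies
\[
|A_*^tx|^2+|B_*^tx|^2=2R|x|^2.
\]
It suffices to show that each product of two matrices from $\{A_*^t,B_*^t\}$ has norm strictly less than $2R$. Otherwise, $|F_2F_1x|=2R|x|$ for some $x\ne0$ and some $F_1,F_2$ in this set. Then the matrix other than $F_1$ annihilates $x$, and the matrix other than $F_2$ annihilates $F_1x\ne0$. By coprimality, at most one of the two matrices is singular, so $F_1=F_2$. A companion matrix has rank at least $q-1$, so $F_1x=\lambda x$ for some real $\lambda$, with $\lambda^2=2R>2$. The line $\dR x$ is then invariant under both transposes, which forces $q=1$. The reduced polynomials are thus $z-\lambda$ and $z$. This contradicts $\theta\notin\cE$.

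\medskip\noindent\emph{Step 4: conclusion.}
For $\theta\notin\cE$, we claim that
\begin{equation}\label{eta}
\|\eta'_j\|_s^2\le C\nu^{2j}v_j/j\qquad(j\ge p).
\end{equation}
If $q=0$, the left-hand side is bounded and \eqref{eta} is clear. Otherwise we use \eqref{vlow} to \eqref{ms}.
\begin{itemize}
\item If $R<1$, then $\|\eta'_j\|_s\le Cj\max(1,\nu\sqrt R)^j$, which is exponentially smaller than $\nu^j$.
\item If $R=1$, then $\|\eta'_j\|_s\le C\nu^j$ and $v_j\ge cj$.
\item If $R>1$, then $\|\eta'_j\|_s\le Cj\max(1,\gamma\nu\sqrt R)^j$ by Step 3, while $v_j\ge cR^j$.
\end{itemize}
This proves \eqref{eta}. Decomposition \eqref{dec} holds for $Y'$ with $\eta'$ in place of $\eta$. Since $\max_{1\le j\le n}\nu^{2j}/j\le C\nu^{2n}/n$, we deduce from \eqref{burk}, \eqref{low} and \eqref{eta} that
\[
\|w^tY'_{\kappa_n}\|_s^2\le C\nu^{2n}n^{-1}\omega_n(w)^2=C2^{-2n/s}n^{-1}w^tD_nw.
\]
Raise this to the power $s/2$, multiply by $2^n$, and let $w$ run over the columns of $D_n^{-1/2}$. \qed

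\section{On the quadratic strong law}\label{a:QSL}

We prove Lemma \ref{LQSL}. We may assume that $s\le4$. Fix $m\ge n_0$ and an integer $\Lambda$. For $j\ge m$, let $\chi_j$ be the indicator of the $\cF_j$-measurable event
\[
\big\{Q_j\le\Lambda D_j,\ \ \dE[|M'_{j+1}-M'_j|_j^s|\cF_j]\le\Lambda\big\}.
\]
Define
\[
M^*_n=\sum_{j=m}^{n-1}\chi_j(M'_{j+1}-M'_j),\qquad H_n=\sum_{j=m}^{n-1}\chi_j(\langle M'\rangle_{j+1}-\langle M'\rangle_j).
\]
All moments below are conditional on $\cF_m$. By \eqref{geo}, $|M^*_n|_n$ is bounded in $L^s$. The increments $\Delta_j$ of $M^*_j(M^*_j)^t-H_j$ are martingale differences for $(\cF_j)$, and
\[
(\rI_2\otimes D_j^{-1/2})\Delta_j(\rI_2\otimes D_j^{-1/2})
\]
is bounded in $L^{s/2}$. We set $\Delta_j=0$ for $j\le m$.

For $n>m+p$, let $N_n=(\Gamma\otimes S_{n-1|m})^{-1/2}$, which is $\cF_m$-measurable. For each $i\ge0$, $(N_n\Delta_{n-i}N_n)_n$ is a sequence of martingale differences. By \eqref{geo} and \eqref{compm}, its $L^{s/2}$ norms are at most $C(2/3)^i$. By \eqref{burk}, the series $\sum_nn^{-1}N_n\Delta_{n-i}N_n$ converges a.s., and the supremum of the norms of its partial sums has expectation at most $C(2/3)^i$. These suprema are thus a.s. summable in $i$. Summing over $i$ by dominated convergence and applying Kronecker's lemma, we obtain
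\[
\lim_{l\to\infty}\frac1l\sum_{m+p<n\le l}N_n\big(M^*_n(M^*_n)^t-H_n\big)N_n=0\as
\]

Almost surely, all the $\chi_j$ equal one when $\Lambda$ is large enough. In that case, $M^*_n=M'_n-M'_m$ and $H_n=\langle M'\rangle_n-\langle M'\rangle_m$. Since $N_n\to0$, \eqref{key} and \eqref{brk} give $\|N_nH_nN_n-\rI_{2d}\|\le\alpha_m+o(1)$. If $\alpha_m\le1/2$, Lemma \ref{sqrt} gives $Z'_n=(\rI_{2d}+\cO(\alpha_m))(N_nM^*_n+o(1))$. Therefore
\[
\limsup_{l\to\infty}\Big\|\frac1l\sum_{n\le l}Z'_n(Z'_n)^t-\rI_{2d}\Big\|\le C\alpha_m,
\]
where $C$ depends only on $d$. It remains to let $m\to\infty$. \qed

\section{On the law of the iterated logarithm}\label{a:LIL}

We prove Lemma \ref{LLIL}. The proof uses only \eqref{crude} and the order relations between matrices established above. These are preserved when $Y_k$ is replaced by $JY_k$, so we drop $J$ from the notation. Fix $m\ge n_0$ and $\beta\in(0,1/10)$. Let $v=1+\beta$ and $N_n=(\Gamma\otimes S_{n-1|m})^{-1/2}$. We first show that, for every sequence $(z_n)$ of $\cF_m$-measurable unit vectors,
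\begin{equation}\label{scal}
\Big|\limsup_{n\to\infty}\frac{z_n^tN_nM'_n}{\sqrt{2\log n}}-1\Big|\le3\sqrt\beta\qquad\text{a.s. on }\{\alpha_m<\beta\}.
\end{equation}

Let $\Delta_{n,k}=z_n^tN_n(V'_k\otimes Y_k)$ for $n>m+p$ and $2^m\le k<2^n$. For $k\in\dG_j$, \eqref{geo} and \eqref{compm} give
\[
|\Delta_{n,k}|\le C(2/3)^{(n-j)/2}\|D_j^{-1/2}Y_k\|\,\|V'_k\|,
\]
where $C$ is $\cF_m$-measurable. Hence \eqref{lyap} implies
\begin{equation}\label{summ}
\sum_n\sum_k\dE[|\Delta_{n,k}|^s|\cF_m]<\infty\as
\end{equation}

\medskip\noindent\emph{Gaussian comparison.}
Let $g,g_1,g_2,\dots$ be iid standard Gaussian variables, independent of everything else. For $m\le l<n$, we build a variable $T_{l,n}$ as follows. Add up the $\Delta_{n,k}$ for $2^l\le k<2^n$, stopping just before the sum of their conditional variances would exceed $v$. If $v'$ is the total conditional variance retained, add $\sqrt{v-v'}\,g_n$. For a bounded function $\phi$ with three bounded continuous derivatives,
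\begin{equation}\label{lind}
\big|\dE[\phi(T_{l,n})|\cF_l]-\dE[\phi(\sqrt v\,g)]\big|\le C_\phi\sum_k\dE[|\Delta_{n,k}|^s|\cF_l],
\end{equation}
where $C_\phi$ depends only on $\sup|\phi''|$ and $\sup|\phi'''|$.

This is Lindeberg's replacement argument. Put $\phi_a(x)=\dE[\phi(x+\sqrt a\,g)]$, and let $\Delta$ be centered with variance $b\le a$. Then $\phi_a(x)=\dE[\phi_{a-b}(x+\sqrt b\,g)]$. The variables $\Delta$ and $\sqrt b\,g$ have the same first two moments, so Taylor's formula gives
\[
|\dE[\phi_{a-b}(x+\Delta)]-\phi_a(x)|\le C_\phi(\dE|\Delta|^s+b^{s/2})\le2C_\phi\dE|\Delta|^s.
\]
Applying this conditionally to each retained term and summing yields \eqref{lind}.

Choose $\phi$ among the translates of a fixed function, with $\ind_{(y+1,\infty)}\le\phi\le\ind_{(y,\infty)}$. With $l=m$ and $y=(1+\beta)\sqrt{2v\log n}$, \eqref{summ}, \eqref{lind} and the Borel--Cantelli lemma give
\begin{equation}\label{upT}
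\limsup_{n\to\infty}T_{m,n}/\sqrt{2\log n}\le(1+\beta)^{3/2}\as
\end{equation}
Next, let $n_i=[i^{1+\beta}]$ for large $i$, and $y_i=(1-\beta)\sqrt{2v\log n_i}$. Since $(1+\beta)(1-\beta)^2<1$, the series $\sum\dP(\sqrt v\,g>y_i+1)$ diverges. By \eqref{summ}, the errors in \eqref{lind} for $(l,n)=(n_{i-1},n_i)$ are a.s. summable. Hence $\sum\dP(T_{n_{i-1},n_i}>y_i|\cF_{n_{i-1}})=\infty$ a.s. The conditional Borel--Cantelli lemma, for the filtration generated by $\cF_{n_i}$ and $g_1,\dots,g_{n_i}$, gives
\begin{equation}\label{lowT}
\limsup_{i\to\infty}T_{n_{i-1},n_i}/\sqrt{2\log n_i}\ge1-\beta\as
\end{equation}

For both choices of $(l,n)$, the gap $n-l$ grows at least like a power of $n$. By \eqref{geo} and \eqref{crude}, $N_nM'_l\to0$ and $N_n\langle M'\rangle_lN_n\to0$ a.s. On $\{\alpha_m<\beta\}$, \eqref{key} and \eqref{brk} show that the summation is never stopped and that $v-v'\le3\beta$ for large $n$. On this event,
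\[
|T_{l,n}-z_n^tN_nM'_n|\le\sqrt{3\beta}\,|g_n|+o(1).
\]
Since $\limsup|g_n|/\sqrt{2\log n}=1$ a.s., \eqref{scal} follows from \eqref{upT} and \eqref{lowT}.

\medskip\noindent\emph{Conclusion.}
We work on $\{\alpha_m<\beta\}$, and the constants in $\cO(\cdot)$ depend only on $d$ and $\Gamma$. Applying \eqref{scal} to constant sequences from finer and finer finite nets of the sphere, we get
\[
\limsup_{n\to\infty}\|N_nM'_n\|/\sqrt{2\log n}=1+\cO(\sqrt\beta).
\]
By Lemma \ref{sqrt}, the same holds for $(\Gamma\otimes S_{n-1})^{-1/2}M'_n$. With $T=S_{n-1|m}$, Lemma \ref{sqrt} also gives
\[
\lmin(S_{n-1})^{1/2}(\rI_2\otimes S_{n-1}^{-1})M'_n=\big(\Gamma^{1/2}\otimes\lmin(T)^{1/2}T^{-1/2}+\cO(\beta)\big)N_nM'_n.
\]
The matrix $\Gamma^{1/2}\otimes\lmin(T)^{1/2}T^{-1/2}$ is $\cF_m$-measurable and positive definite, with largest eigenvalue $(\sigma^2+|\rho|)^{1/2}$. Hence the upper limit of the norm of the left-hand side, divided by $\sqrt{2\log n}$, is at most $(\sigma^2+|\rho|)^{1/2}+\cO(\sqrt\beta)$. The matching lower bound follows from \eqref{scal}, with $z_n$ a measurably chosen unit eigenvector for this eigenvalue. Almost surely, $\alpha_m<\beta$ for some $m$. Letting $\beta\to0$ along a sequence completes the proof. \qed

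\section{On the exceptional parameters}\label{a:exc}

We prove Lemma \ref{Lexc}. In the notation of Appendix \ref{a:lev}, we have $q=1$, $\{A_*,B_*\}=\{\lambda,0\}$, $R=\lambda^2/2>1$ and $m_r(i)=2^{-i/r}|\lambda|^i$. Let $G=\overline A/\sqrt R$. Let $F$ and $F'$ be the real spectral subspaces of $G^t$ for the eigenvalues of modulus larger than one and at most one, respectively. We set
\[
\cH=\dR\times F,\qquad\cH'=\{0\}\times F'.
\]
For $w=(u_0,u)$, put $g(i)=u^tG^ie_1$ and $\Omega^2=\sum_{i=0}^ng(i)^2$. By \eqref{rep}, \eqref{low} and \eqref{vlow},
\begin{equation}\label{repG}
u^t\dX_{\kappa_n}=R^{n/2}\sum_{j=0}^ng(n-j)R^{-j/2}\xi_{\kappa_j},\qquad R^{n/2}\Omega\le C\omega_n(w).
\end{equation}
Since $\|u\|\le C\Omega$ and $2R=\lambda^2$, this already gives (b).

We next bound the coefficients in \eqref{repG}. The values $g(n-p+1),\dots,g(n)$ determine the vector $(G^t)^{n-p+1}u$, whose norm is thus at most $C\Omega$. The inverse of $G^t$ on $F$ has spectral radius less than one. Hence, for some $\gamma<1$,
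\begin{equation}\label{fast}
|g(n-j)|\le C\gamma^j\Omega\qquad(u\in F,\ 0\le j\le n).
\end{equation}
Now let $u\in F'$ and $1\le l\le i/p$. The characteristic polynomial of $(G^t)^l$ on $F'$ has coefficients bounded by $2^p$. The Cayley--Hamilton theorem thus gives $g(i)^2\le C\sum_{a=1}^pg(i-al)^2$. Averaging over $l$, we obtain
\begin{equation}\label{slow}
|g(i)|\le C(i+1)^{-1/2}\Omega\qquad(u\in F',\ 0\le i\le n),
\end{equation}
the case $i<p$ being trivial.

Let $s'$ be the conjugate exponent of $s$, and recall that $\nu=2^{1/2-1/s}$. Take $s>2$ so close to $2$ that (H.3) holds, $\gamma\nu<1$ and $2^{1/s'}<|\lambda|$. By \eqref{up} with $\veps'=\veps$,
\[
R^{-j/2}\|\xi_{\kappa_j}\|_s\le C\nu^j,\qquad R^{-j/2}\|\xi_{\kappa_j}\|_{s'}\le C\nu^{-j}.
\]
Let $\|\cdot\|_r^*$ be the $L^r$ norm with respect to the line only, the process being fixed. For example, $\|\xi_{\kappa_j}\|_r^*=(2^{-j}\sum_{k\in\dG_j}|\xi_k|^r)^{1/r}$. By Markov's inequality and the Borel--Cantelli lemma, the last two bounds hold a.s. for these norms, with an extra factor $j+1$. Inserting them in \eqref{repG} and using \eqref{fast} and \eqref{slow}, we find
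\[
\|u^t\dX_{\kappa_n}\|_s\le C\omega_n(w),\qquad\|u^t\dX_{\kappa_n}\|^*_s\le C\omega_n(w)\qquad(w\in\cH),
\]
and
\[
\|w^tY_{\kappa_n}\|^*_{s'}\le Cn^{-1/2}\omega_n(w)\qquad(w\in\cH').
\]
For $w\in\cH$, we also have $|u_0|\le\omega_n(w)+\|u^t\dX_{\kappa_n}\|_2\le C\omega_n(w)$. The first two bounds thus hold for $w^tY_{\kappa_n}$ as well, and the first of them is (a). Finally, H\"older's inequality gives, for $j\ge n_0$,
\[
|h^tQ_jh'|\le Cj^{-1/2}(h^tD_jh)^{1/2}((h')^tD_jh')^{1/2}.
\]
Summing over $j\le n$ with the help of \eqref{geo} yields (c), since the generations $j<n_0$ make an exponentially small relative contribution. \qed

\section{On the moment assumption}\label{a:ex}

We show that \eqref{SLIL} may fail under (H.1) and (H.2). Take $p=1$, $X_1=0$, $a_0=b_0=b_1=0$ and $a_1=\sqrt2$, so that $\theta\notin\cE$. Let the $\veps_k$ be iid copies of a symmetric variable $\veps$ such that
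\[
|\veps|\ge1,\qquad\dE[\veps^2]<\infty,\qquad\dE[\veps^2\log\log(3+|\veps|)]=\infty.
\]
Then $\sum_{k\in\dG_n}\dE[X_k^2]=\sigma^2n2^n$. By \eqref{comp}, $\sum_{k\in\dT_n}X_k^2=\cO(n2^n)$ a.s. Hence \eqref{SLIL} would imply that the coordinate $I_n=\sum_{k\in\dG_n}X_k\veps_{2k}$ of $M_{n+1}-M_n$ satisfies $I_n^2=\cO(n2^n\log n)$ a.s.

For $1\le j\le n$, consider the $2^{j-1}$ individuals $k=2^{n-j}l$ with $l\in\dG_j$ odd. Their values are independent, and by symmetry each satisfies $X_k^2\ge2^{n-j}$ with probability at least $1/2$. By Hoeffding's inequality and the Borel--Cantelli lemma, at least $2^{j-3}$ of them do so, for all large $n$ and all $j$ such that $n\le2^j\le2^n$.

Fix $\Lambda\ge1$. Given $\cF_n$, $I_n$ is a sum of independent symmetric terms. Its modulus exceeds a given level with at least half the probability that the modulus of one of its terms does. For large $n$, this gives
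\[
\dP(I_n^2>\Lambda n2^n\log n\,|\,\cF_n)\ge\tfrac14\min(1,q_n),\qquad q_n=\sum_{j:\,n\le2^j\le2^n}2^{j-3}\,\dP(\veps^2>\Lambda2^jn\log n).
\]
For $2n\le x\le2^n$, the sum of $2^{j-3}\ind_{2^j<x}$ over these $j$ is at least $x/16$. Therefore, for $x_0$ large enough,
\[
\sum_nq_n\ge\frac1{16\Lambda}\,\dE\Big[\veps^2\ind_{|\veps|>x_0}\sum_{\log_2\veps^2\le n\le|\veps|^{1/2}}\frac1{n\log n}\Big]=\infty,
\]
because the inner sum is equivalent to $\log\log|\veps|$. By the conditional Borel--Cantelli lemma, $I_n^2>\Lambda n2^n\log n$ infinitely often. Since $\Lambda$ is arbitrary, \eqref{SLIL} fails almost surely.

\end{document}
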